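# The stable physical vacuum of the one-dimensional quantum superradiance fermi-medium model and its limiting temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ultraviolet cutoff is removed from the exactly solvable model of a fermionic medium interacting with light, for every coupling $\alpha>0$ and every light speed $|\beta|<1$. The Bethe eigenstates over the unexcited medium are shown to form an orthogonal basis on a ring. With logarithmic chemical potentials, the Hamilton operators in the frame moving with the light converge in the norm resolvent sense to a semibounded operator with discrete spectrum. In every other frame the limit is unbounded from below. The Gibbs state exists exactly when $T<\alpha^2/2\pi$. Below this temperature the pressure is proved to be given by a Yang–Yang equation containing no cutoff.

## 1. Fermionic medium model and the vacuum problem

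We study the vacuum and the thermal equilibrium of the superradiance model of Blackmore and Prykarpatsky [1], in which two canonical Fermi fields $\psi_1,\psi_2$ interact with a canonical Bose field $\varepsilon$. On a ring of length $L$, with periodic fields and $\hbar=c=k_{\rm B}=1$, the Hamilton and momentum operators are

$$
\begin{aligned}
\mathbf H&=\int\big[\mathrm i\psi_1^+\psi_{1,x}-\mathrm i\psi_2^+\psi_{2,x}-\mathrm i\beta\varepsilon^+\varepsilon_x-\alpha(\varepsilon\psi_2^+\psi_1+\varepsilon^+\psi_1^+\psi_2)\big]dx,\\
\mathbf P&=-\mathrm i\int\big[\psi_1^+\psi_{1,x}+\psi_2^+\psi_{2,x}+\varepsilon^+\varepsilon_x\big]dx .
\end{aligned}\tag{1.1}
$$

Here $\alpha>0$, and $\beta\in(-1,1)$ is the speed of light in the medium.

As the bare vacuum we take the unexcited medium, with level 1 filled, level 2 empty and no photons. Accordingly, we put $\chi_1=\psi_2$, $\chi_2=-\psi_1^+$ and normal order in the Fock space $\Phi$ of $\chi_1,\chi_2,\varepsilon$. With $v_1=1-\beta$ and $v_2=1+\beta$, the operator

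$$
\begin{aligned}
\mathbf K&:=\mathbf H-\beta\mathbf P+\omega\int\varepsilon^+\varepsilon\,dx\\
&=\int\big[-\mathrm iv_1\chi_1^+\chi_{1,x}+\mathrm iv_2\chi_2^+\chi_{2,x}+\omega\varepsilon^+\varepsilon+\alpha(\varepsilon\chi_1^+\chi_2^++\varepsilon^+\chi_2\chi_1)\big]dx
\end{aligned}\tag{1.2}
$$

is the energy in the frame moving with the light. It commutes with $\mathbf P$ and with $\mathbf N_i=\int(\chi_i^+\chi_i+\varepsilon^+\varepsilon)dx$, $i=1,2$.

**Remark 1.** The detuning $\omega$ plays the role of a chemical potential. If $\omega\in2\pi v_1\mathbb Z/L$, multiplication of $\chi_1$ and $\varepsilon$ by $e^{\mathrm i\omega x/v_1}$ replaces its term in (1.2) by $\omega\mathbf N_1$.

Neither $\mathbf H$ nor $\mathbf K$ is bounded from below. In [1] it is proposed to fill an interval of Bethe levels and to choose chemical potentials that make all excitation energies positive. The existence of such a choice is not proved there.

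In the form (1.2) the model is the quantum three-wave interaction of two fermions and a boson. Its Bethe states were found by Ohkuma and Wadati [2], and Prem and Gurarie [3] studied it at zero temperature as a model of a Feshbach resonance. Ohkuma [4] treated its thermodynamics with a momentum cutoff, but, as observed in [5], those results have no finite limit.

The closest work is that of Beals, Sattinger and Williams [5], who assume that the boson speed is the mean of the fermion speeds, that is, $\beta=0$. They give the Bethe vectors in closed form, pass to infinite volume, and obtain a Dirac sea as the infinite-density limit of integral equations. They show that finite particle-hole excitations have positive energy and find their asymptotic dispersion law. They also study a Yang–Yang functional, whose Euler–Lagrange equations have no strict solution without a cutoff.

Here the renormalized Hamiltonian is constructed as an operator, for all $|\beta|<1$, with bounds that hold for all states uniformly in the cutoff (Proposition 4). We then show that its Gibbs state exists exactly below the temperature

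$$
T_*:=\frac{\alpha^2}{2\pi}=\frac{2\kappa}{\pi},\qquad \kappa:=\frac{\alpha^2}{4},\tag{1.3}
$$

and derive the pressure from the partition function (Propositions 5 and 6).

Dressed energies are a standard tool [6]. The convexity argument and the form of the thermal equation go back to Yang and Yang [7]. For the repulsive Bose gas, the pressure formula was proved in [8] and completeness in [9]. Our completeness proof uses analyticity in the spirit of Yudson [10], together with Poisson summation through the Bethe map, which van Diejen [11] uses for Hall–Littlewood polynomials.

## 2. Bethe eigenstates and their completeness

A vector with $\mathbf N_1=N$ and $\mathbf N_2=M$ has $n$-photon components

$$\Psi_n(z_1,\dots,z_n;x_{n+1},\dots,x_N;y_{n+1},\dots,y_M),\qquad 0\le n\le\min(N,M),$$

symmetric in $z$ and antisymmetric in $x$ and in $y$. Its squared norm is $\sum_n\|\Psi_n\|^2/[n!(N-n)!(M-n)!]$. A *cell* is a region in which all coordinates lie in $(0,L)$ in a fixed strict order.

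Let $[\Psi_n]$ and $\{\Psi_n\}$ be the jump and the mean value of $\Psi_n$ as $x_{n+1}-y_{n+1}$ increases through zero, the common coordinate being called $z_{n+1}$. With suitable signs of the components, and with the mean-value rule of [5], (1.2) means

$$
\begin{gathered}
2\mathrm i[\Psi_n]=\alpha\Psi_{n+1},\\
(\mathbf K\Psi)_n=\Big(-\mathrm iv_1\sum\partial_{x_j}+\mathrm iv_2\sum\partial_{y_k}+n\omega\Big)\Psi_n+\alpha\sum_{r=1}^n\{\Psi_{n-1}\}\big|_{z_r\leftrightarrow z_n}.
\end{gathered}\tag{2.1}
$$

The domain consists of periodic functions that are smooth on each closed cell, continuous across all walls other than $x_j=y_k$, and obey the jump condition. Integration by parts produces the boundary terms $2\mathrm i[\bar\varphi_n\Psi_n]=\alpha\{\bar\varphi_n\}\Psi_{n+1}-\alpha\bar\varphi_{n+1}\{\Psi_n\}$. They cancel the contribution of the last term of (2.1), so $\mathbf K$ is symmetric.

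Put $\ell_i=L/(2\pi v_i)$, $E_{jk}=\lambda_j+\mu_k-\omega$ and

$$\theta(x)=\frac12+\frac1\pi\arctan\frac x\kappa,\qquad S(x)=\frac{x-\mathrm i\kappa}{x+\mathrm i\kappa}=e^{2\pi\mathrm i\theta(x)}.$$

The Bethe equations are

$$
\ell_1\lambda_j+\sum_k\theta(E_{jk})=I_j,\qquad \ell_2\mu_k+\sum_j\theta(E_{jk})=J_k,\qquad I_j,J_k\in\mathbb Z.\tag{2.2}
$$

Their left-hand side $\mathcal Z(\lambda,\mu)$ is the gradient of a uniformly convex function, hence an analytic diffeomorphism of $\mathbb R^{N+M}$. Two roots of the same type coincide exactly when their labels do.

Set $x_r=y_r=z_r$ for $r\le n$. Let $D(E;x)=E-\mathrm i\kappa\operatorname{sgn}x$ for $x\ne0$, and $D(E;0)=\alpha$. The Bethe vectors of [2, 5] can be written as

$$
\Psi_n=\sum_{\sigma\in S_N,\,\tau\in S_M}\operatorname{sgn}\sigma\operatorname{sgn}\tau\;
e^{\mathrm i\sum\lambda_{\sigma j}x_j/v_1-\mathrm i\sum\mu_{\tau k}y_k/v_2}\prod_{j,k}D(E_{\sigma j,\tau k};x_j-y_k).\tag{2.3}
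$$

**Proposition 1.** *The vectors (2.3), indexed by all pairs of finite sets $\{I_j\},\{J_k\}\subset\mathbb Z$, form an orthogonal basis of $\Phi$. Their eigenvalues are $\mathbf K=\sum\lambda_j+\sum\mu_k$ and $\mathbf P=\frac{2\pi}L(\sum I_j-\sum J_k)$. In particular, $\mathbf K$ is essentially self-adjoint.*

*Proof.* The identities $2\mathrm i[D]=\alpha D(E;0)$ and $\alpha\{D\}=E\,D(E;0)$ give the jump condition and the eigenvalue equation. The jump of a term across $x_j=z_r$ is symmetric in $\lambda_{\sigma j},\lambda_{\sigma r}$, so it cancels in the sum. The same holds for $y_k=z_r$, and continuity across $z_r=z_s$ follows from symmetry. By (2.2), every term is periodic and has the stated momentum. Where all $x_j$ precede all $y_k$, $\Psi_0$ is $\prod(E_{jk}+\mathrm i\kappa)$ times two Slater determinants, so $\Psi\neq0$.

The case $NM=0$ is free, so let $NM>0$. For fixed large $\omega$ and $\kappa\to0$, the eigenvalue equals

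$$
\sum\frac{I_j}{\ell_1}+\sum\frac{J_k}{\ell_2}-\frac{\alpha^2}{L}\sum_{j,k}\Big(\omega-\frac{I_j}{\ell_1}-\frac{J_k}{\ell_2}\Big)^{-1}+O(\kappa^2).
$$

If $\ell_1/\ell_2$ is irrational, the poles of the last sum determine both label sets. Hence the eigenvalues of two different pairs of sets are different analytic functions of $(\alpha,\beta,\omega)$. The vectors are therefore orthogonal for a dense set of parameters, and by continuity for all parameters.

It remains to prove completeness. Let $\varphi$ be smooth and compactly supported in the open cells. For arbitrary real $\lambda,\mu$ put $F=|(\varphi,\Psi)|^2/\prod(E_{jk}^2+\kappa^2)$. We claim that, for $(r,s)\in\mathbb Z^N\times\mathbb Z^M$,

$$
\int F\,e^{2\pi\mathrm i(r,s)\cdot\mathcal Z}\,d\lambda\,d\mu=\delta_{(r,s),0}\,N!\,M!\,(2\pi v_1)^N(2\pi v_2)^M\|\varphi\|^2.\tag{2.4}
$$

After relabelling the coordinates, $(\varphi,\Psi)$ is a sum over partial matchings $\gamma$ between the indices $j$ and $k$. Each summand integrates the term $\sigma=\tau=\mathrm{id}$ of (2.3) over the set where $x_j=y_k$ for $(j,k)\in\gamma$, against a copy $\varphi_\gamma$ of $\pm\varphi_{|\gamma|}$. Counting matchings gives $\sum_\gamma\|\varphi_\gamma\|^2=N!M!\|\varphi\|^2$. Writing $\langle x\rangle=1+|x|$, we also obtain

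$$
F\le C\sum_\gamma\prod_{(j,k)\in\gamma}\langle E_{jk}\rangle^{-2}\Big\langle\frac{\lambda_j}{v_1}-\frac{\mu_k}{v_2}\Big\rangle^{-2}\prod_{j\text{ unmatched}}\langle\lambda_j\rangle^{-2}\prod_{k\text{ unmatched}}\langle\mu_k\rangle^{-2}.\tag{2.5}
$$

Expand the square, with primes on the second set of variables. The dependence of the integrand of (2.4) on $\lambda,\mu$ is then $e^{\mathrm i\lambda\cdot t+\mathrm i\mu\cdot u}\prod G_{jk}(E_{jk})$, where

$$
\begin{gathered}
v_1t_j=x_j-x_j'+r_jL,\qquad v_2u_k=y_k'-y_k+s_kL,\\
G_{jk}(E)=\frac{D(E;x_j-y_k)\,\overline{D(E;x'_j-y'_k)}}{E^2+\kappa^2}\,S(E)^{r_j+s_k}.
\end{gathered}
$$

The bounded rational function $G_{jk}$ has a pole at $\mathrm i\kappa$ only if $r_j+s_k\le-\mathbf 1_{x_j>y_k}-\mathbf 1_{x_j'<y_k'}$, and this implies $v_1t_j+v_2u_k\le0$. Likewise, a pole at $-\mathrm i\kappa$ implies $v_1t_j+v_2u_k\ge0$. Thus $G_{jk}(E)=\int e^{\mathrm iE\tau}\nu_{jk}(d\tau)$ for a finite complex measure on whose support $(v_1t_j+v_2u_k)\tau\ge0$.

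Insert the Fourier transform of a mollifier of radius $\eta$ and integrate over $\lambda,\mu$. This restricts $p_j=t_j+\sum_k\tau_{jk}$ and $q_k=u_k+\sum_j\tau_{jk}$ to be $O(\eta)$. Since

$$v_1t\cdot p+v_2u\cdot q=v_1|t|^2+v_2|u|^2+\sum_{j,k}(v_1t_j+v_2u_k)\tau_{jk}\ge v_1|t|^2+v_2|u|^2,$$

only $t,u=O(\eta)$ contribute. For small $\eta$ this forces $r=s=0$, $\gamma=\gamma'$ and equal orderings. In that case $G_{jk}=\alpha^2/(E^2+\kappa^2)$ on $\gamma$ and $G_{jk}=1$ elsewhere.

The same support argument applies to these simpler factors, so they may be used throughout the terms with $r=s=0$ and $\gamma=\gamma'$. Let $\eta\to0$. For each matched pair use the variables $E_{jk}$ and $\lambda_j/v_1-\mu_k/v_2$, which give the Jacobian factor $v_1v_2/2$. Plancherel's theorem and $\int\alpha^2dE/(E^2+\kappa^2)=4\pi$ now yield (2.4).

The difference $\mathcal Z-(\ell_1\lambda,\ell_2\mu)$ is bounded, and $\det\mathcal Z'\ge\ell_1^N\ell_2^M$. By (2.5), the $\mathbb Z^{N+M}$-periodization of $(F/\det\mathcal Z')\circ\mathcal Z^{-1}$ therefore converges uniformly. By (2.4) it is constant. Its value at the origin gives

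$$
\sum_{\{I_j\},\{J_k\}}\frac{|(\varphi,\Psi)|^2}{(2\pi v_1)^N(2\pi v_2)^M\det\mathcal Z'\prod(E_{jk}^2+\kappa^2)}=\|\varphi\|^2 .
$$

This identity extends by density to all $\varphi$ and proves completeness. ∎

## 3. The Dirac sea and the dressed energy

Fix a Fermi rapidity $B\in\mathbb R$, which will remain a free parameter of the renormalized model. We take $L\ge1$, which can be arranged by scaling, and a sufficiently large cutoff $\Lambda$. Unless otherwise indicated, constants depend only on $\alpha,\beta,B$. We write $i'=3-i$.

The operator $(\Theta f)(\lambda)=\int_{-\Lambda}^B\theta'(\lambda+\mu)f(\mu)d\mu$ has norm at most $\theta(2B)<1$ on $L^\infty(-\Lambda,B)$. Hence

$$g=1-\Theta g,\qquad\rho_i=\ell_i+\Theta\rho_{i'}\tag{3.1}$$

have unique bounded solutions on $\mathbb R$, also for $\Lambda=\infty$. Their integrals define the dressed energy $w$, the functions $Z_i^0$ and the constants $h,c_i$:

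$$
\begin{aligned}
w(\lambda)&:=\int_B^\lambda g=\lambda-h-\int_{-\Lambda}^B\theta(\lambda+\mu)g(\mu)d\mu,\\
Z_i^0(\lambda)&:=\int_B^\lambda\rho_i=\ell_i\lambda-c_i+\int_{-\Lambda}^B\theta(\lambda+\mu)\rho_{i'}(\mu)d\mu .
\end{aligned}\tag{3.2}
$$

**Proposition 2.** *One has $0<g\le1$ and $\ell_i\le\rho_i\le CL$ on $\mathbb R$. For $\lambda\le B$ one has $g\ge1-\theta(2B)$ and $|g'|\le C\langle\lambda\rangle^{-2}$. Moreover,*

$$w(\lambda)=T_*\ln(1+\lambda-B)+O(1),\qquad B\le\lambda\le3\Lambda/4 .\tag{3.3}$$

*As $\Lambda\to\infty$, the functions $g,\rho_i$ converge locally uniformly to the solutions with $\Lambda=\infty$, while $h+\frac\kappa\pi\ln\Lambda$ and $(c_i-\frac\kappa\pi\ell_{i'}\ln\Lambda)/L$ converge to finite limits.*

*Proof.* On $[-\Lambda,B]$ we have $g=(1-\Theta^2)^{-1}(1-\Theta1)\ge0$. It follows that $0\le1-g\le\Theta1=\theta(\lambda+B)-\theta(\lambda-\Lambda)$ everywhere. The Neumann series gives $0\le\rho_i-\ell_i\le CL\,\theta(\lambda+B)$. Removing the cutoff changes $\Theta f$ by at most $\theta(\lambda-\Lambda)\|f\|_\infty$. All statements except (3.3) now follow from $|\theta''(x)|\le C\langle x\rangle^{-3}$ and $\theta(-x)=1-\theta(x)=\kappa/(\pi x)+O(x^{-3})$ as $x\to\infty$.

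Since $\int_{-\Lambda}^B\Theta(1-g)\le\int_{-\infty}^B\theta(B+\mu)^2d\mu$, the function $1-g(\mu)-\theta(B+\mu)$ is bounded in $L^1(-\Lambda,B)$. Integrating $g=1-\Theta1+\Theta(1-g)$, we obtain

$$w(\lambda)=\int_B^\lambda[1-\theta(x+B)]dx+\int_{-\Lambda}^B\theta(\lambda+\mu)\theta(B+\mu)d\mu+O(1).$$

By the Cauchy–Schwarz inequality, replacing $\theta(\lambda+\mu)$ by $\mathbf 1_{\mu>-\lambda}$ costs $O(1)$. Each integral is then $\frac\kappa\pi\ln(1+\lambda-B)+O(1)$. ∎

We choose the detuning and the chemical potentials as

$$\omega=-c_1/\ell_1-c_2/\ell_2,\qquad a_i=h-c_i/\ell_i .\tag{3.4}$$

Let $b_i\in\mathbb Z+\frac12$ be nearest to $-Z_i^0(-\Lambda)$. Let $\Phi_\Lambda$ be the span of all Bethe vectors whose labels of type $i$ lie in the interval $(-b_i,\ell_i\Lambda/2)$. The *sea* is the vector with the labels $-b_i<I\le0$. On $\Phi_\Lambda$ put

$$\mathbf K_\Lambda=\mathbf K-a_1\mathbf N_1-a_2\mathbf N_2-E_\Lambda,\tag{3.5}$$

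where $E_\Lambda$ makes the eigenvalue of the sea zero. By Proposition 2, the divergent part of the operator counterterm is

$$T_*\ln\Lambda\int\big(\chi_1^+\chi_1/v_2+\chi_2^+\chi_2/v_1+\varepsilon^+\varepsilon\big)dx .$$

From now on the roots of type $i$ are shifted by $c_i/\ell_i$. The eigenvalue of $\mathbf K_\Lambda$ becomes $\sum_{\rm roots}(\lambda-h)-E_\Lambda$, and (2.2) becomes $Z_i(\lambda)=I$, where

$$Z_i(\lambda)=\ell_i\lambda-c_i+\sum_{\text{roots }\mu\text{ of type }i'}\theta(\lambda+\mu).\tag{3.6}$$

We call the points $\lambda_{iI}=Z_i^{-1}(I)$, $I>-b_i$, *levels*, and denote their occupation numbers by $n_{iI}$. A *particle* is a root above $B$, and a *hole* is an empty level at or below $B$. Let $m$ be the number of particles. With $w^-=\max(-w,0)$, set

$$\mathcal E=\sum_{\text{particles and holes}}|w(\lambda)|=\sum_{i,I}\big[n_{iI}w(\lambda_{iI})+w^-(\lambda_{iI})\big].\tag{3.7}$$

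**Proposition 3.** *For every Bethe vector in $\Phi_\Lambda$ and every $\eta>0$,*

$$\ell_i\le Z_i'\le C(L+m),\qquad m\le\eta\mathcal E+C_\eta L,\qquad|Z_i(B)|\le C(L+\mathcal E).\tag{3.8}$$

*Put $z_i=Z_i^{-1}(-b_i)$ and $s(t)=t-\lfloor t\rfloor-\frac12$. There is a constant $A_\Lambda$, independent of the vector, such that*

$$
\begin{gathered}
\sum_{\rm roots}(\lambda-h)=A_\Lambda+\mathcal E+\sum_i(Y_i-X_i),\\
Y_i=\int_{z_i}^Bg\,s(Z_i)\,d\lambda,\qquad X_i=\int_{z_i}^{-\Lambda}g\,(Z_i+b_i)\,d\lambda .
\end{gathered}\tag{3.9}
$$

*Here $|z_i+\Lambda|\le C$, $|X_i|\le CL$ and $|Y_i|\le C(L+m)/L^2$.*

*Proof.* There are at most $CL\Lambda$ roots, all below $\Lambda/2+c_i/\ell_i\le3\Lambda/4$. Comparison of (3.2) with (3.6) at $-\Lambda$ gives $|Z_i(-\Lambda)+b_i|\le CL$. Since $Z_i'\ge\ell_i$, the bounds on $z_i$ and $X_i$ follow.

Summing the first line of (3.2) over the roots gives

$$\sum(\lambda-h)=\sum w(\lambda)+\sum_i\int_{-\Lambda}^Bg\,(Z_i+b_i)\,d\mu+A_\Lambda,$$

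with $A_\Lambda=-\sum_i\int_{-\Lambda}^Bg\,(\ell_i\mu-c_i+b_i)d\mu$. The number of levels in $(z_i,\mu]$ is $Z_i+b_i-s(Z_i)$. Therefore $\int_{z_i}^Bg\,(Z_i+b_i)=Y_i-\sum_{\lambda_{iI}\le B}w(\lambda_{iI})$, which proves (3.9).

For the estimates we use the elementary inequality

$$\Big|\sum_{I\in\mathbb Z}f(Z^{-1}(I))-\int f\,dZ\Big|\le\operatorname{Var}f,\tag{3.10}$$

valid for an increasing homeomorphism $Z$ of $\mathbb R$. Let $d=\max_i\sup_{\lambda\le B}Z_i'$. By (3.10), the roots $\mu\le B$ contribute to $Z_i'(\lambda)$ at most $d\,\theta(\lambda+B)+2\max_{\mu\le B}\theta'(\lambda+\mu)$. Hence $d\le C(L+m)+\theta(2B)d$, and the first bound in (3.8) follows.

For $\lambda\le B$ this contribution is consequently at most $C(L+m)/\langle\lambda\rangle$. Each particle adds a term of integral one to $Z_i'$. So (3.10) gives, for increasing $f\ge0$,

$$\sum_{\lambda_{iI}\le B}f(\lambda_{iI})=\ell_i\int_{z_i}^Bf+O\Big((L+m)\Big[f(B)+\int_{-\infty}^B\frac{f(\mu)}{\langle\mu\rangle}d\mu\Big]\Big).\tag{3.11}$$

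The choice $f(\mu)=\int_{-\infty}^{\mu+B}|\theta''|$ yields $\int_{-\infty}^B|Z_i''|\le C(L+m)$. Let $\hat s$ be the periodic primitive of $s$ that vanishes at the half-integers. Then

$$Y_i=\frac{g\,\hat s(Z_i)}{Z_i'}\Big|_{\lambda=B}-\int_{z_i}^B\hat s(Z_i)\Big(\frac g{Z_i'}\Big)'d\lambda,\tag{3.12}$$

and the bound on $Y_i$ follows.

To bound $m$, take $R$ large and $p_R(\lambda)=R/(R^2+\lambda^2)$. The semigroup property of the Poisson kernel gives $\int\theta'(\lambda+\mu)p_R(\lambda)d\lambda=p_{R+\kappa}(\mu)$. Apply (3.10) to $p_R$ for both types and add the results:

$$\sum_{\rm roots}(p_R-p_{R+\kappa})(\lambda)=\sum_{\rm roots}\frac{\kappa\,[R(R+\kappa)-\lambda^2]}{(R^2+\lambda^2)((R+\kappa)^2+\lambda^2)}\le CL.$$

The summand is at least $\kappa/(8R^2)$ for $|\lambda|\le R/2$, nonnegative for $|\lambda|\le R$, and always at least $-\kappa/\lambda^2$. If $m_+$ counts the roots above $R/2$, we get

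$$m\le C\Big(LR^2+m_++R^2\sum_{\text{roots }\lambda<-R}\lambda^{-2}\Big).$$

For $\lambda\le-R$, formula (3.11) with $f(\mu)=\theta'(\lambda+\mu)$ gives

$$Z_i'(\lambda)\le CL+Cm\frac{\ln|\lambda|}{\lambda^2}+\sum_{\text{roots }\mu>R/2}\theta'(\lambda+\mu).$$

By (3.10), the sum of $\lambda^{-2}$ is then at most $C(L/R+mR^{-3}\ln R+m_+R^{-2})$. These constants are independent of $R$, so $m\le C(LR^2+m_+)$ for all large $R$. By (3.3), $m_+\le\mathcal E/(T_*\ln R-C)$. This proves the second bound in (3.8).

Finally, there are at most $C(L+m)$ holes in $[B-1,B]$ and at most $C\mathcal E$ holes below $B-1$. Take $f(\mu)=\theta(B+\mu)$ in (3.11), for the type $i'$. The main term is $c_i+O(L)$, and the third bound follows. ∎

## 4. The stable physical vacuum

A *configuration* is a pair of subsets of $\mathbb Z$, each differing from $\{I\le0\}$ in finitely many labels. Let $\Phi_{\rm phys}$ be the Hilbert space with an orthonormal basis indexed by the configurations. We embed $\Phi_\Lambda$ isometrically in $\Phi_{\rm phys}$ by declaring the labels below $-b_i$ occupied. Resolvents and exponentials of $\mathbf K_\Lambda$ are extended by zero.

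Measured from the sea, $\mathbf P$ and $\mathbf N_i$ do not depend on $\Lambda$ and so act in $\Phi_{\rm phys}$. We write $\lambda^0_{iI}=(Z_i^0)^{-1}(I)$. In statements about the limit, $w$ and $\lambda^0_{iI}$ are taken at $\Lambda=\infty$.

**Proposition 4.** *Let $\alpha>0$, $|\beta|<1$ and $B\in\mathbb R$.*

*(a) One has $\mathbf K_\Lambda\ge-CL$ uniformly in $\Lambda$. As $\Lambda\to\infty$, the operators $\mathbf K_\Lambda$ converge in the norm resolvent sense to a self-adjoint operator $\mathbf K_{\rm ren}$ with compact resolvent. It annihilates the sea, and $\mathbf K_{\rm ren}\ge-C/L$.*

*(b) A configuration differing from the sea in $\nu$ labels has the eigenvalue*

$$K_{\rm ren}=\sum_{\text{changed labels}}|w(\lambda^0_{iI})|+O\big((1+\nu)^2/L\big).\tag{4.1}$$

*(c) Put $\mathbf H_{\rm ren}=\mathbf K_{\rm ren}+\beta\mathbf P$. If $V\ne\beta$, then $\mathbf H_{\rm ren}-V\mathbf P-a_1'\mathbf N_1-a_2'\mathbf N_2$ is unbounded from below for all real $a_1',a_2'$.*

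*Proof.* Fix a configuration. Write $Z_i[\xi]$ for the function (3.6) formed from trial roots $\xi$ indexed by the occupied labels. For two such families,

$$\sup|\xi-\xi'|\le(\min\ell_i)^{-1}\sup\big|Z_i[\xi](\xi_{iI})-Z_i[\xi'](\xi'_{iI})\big|.\tag{4.2}$$

Indeed, put $d=\xi-\xi'$. The difference on the right is $\ell_id_{iI}+\sum_Jk_{IJ}(d_{iI}+d_{i'J})$, where the $k_{IJ}>0$ are difference quotients of $\theta$. It suffices to evaluate this where $|d|$ is largest.

Suppose now that $\ell_i\le\tilde Z_i'\le CL$ and $\xi_{iI}=\tilde Z_i^{-1}(I)$. For $r\ge1$ we claim that

$$\sup_{i,\lambda}|Z_i[\xi]-\tilde Z_i|\le r\quad\Longrightarrow\quad\sup_{i,\lambda}|Z_i-\tilde Z_i|\le C'r.\tag{4.3}$$

By (4.2), the true roots lie within $\delta=r/\min\ell_i$ of $\xi$. The intervals $[\xi_{iI}-\delta,\xi_{iI}+\delta]$ overlap $O(r)$ times, and $\int\theta'=1$. Hence $Z_i-Z_i[\xi]=O(r)$, which proves (4.3).

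For $\tilde Z_i=Z_i^0$, (3.10) permits $r=C(1+\nu)$. Thus

$$|Z_i-Z_i^0|\le C(1+\nu),\qquad|\lambda_{iI}-\lambda^0_{iI}|\le C(1+\nu)/L.\tag{4.4}$$

Only changed labels and labels with $|I|\le C(1+\nu)$ can therefore contribute to (3.7), and

$$m\le C(1+\nu),\qquad\mathcal E=\sum_{\text{changed labels}}|w(\lambda^0_{iI})|+O\big((1+\nu)^2/L\big).\tag{4.5}$$

For the sea, $\mathcal E$ and $Y_i$ are $O(1/L)$. Proposition 3 now shows that every eigenvalue of $\mathbf K_\Lambda$ satisfies

$$K_\Lambda\ge(1-\eta)\mathcal E-C_\eta L\qquad(\eta>0).\tag{4.6}$$

Next let $\Lambda\to\infty$ with $L$ and the configuration fixed. By (4.4), every sequence of cutoffs has a subsequence along which all roots converge. For families $\xi$ at a bounded distance from $\lambda^0$, define at $\Lambda=\infty$

$$Z_i[\xi](\lambda)=Z_i^0(\lambda)+\lim_{x\to\infty}\Big[\sum_{\xi_{i'J}>-x}\theta(\lambda+\xi_{i'J})-\int_{-x}^B\theta(\lambda+\mu)\rho_{i'}(\mu)d\mu\Big].\tag{4.7}$$

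The limit exists by summation by parts. In the same way, (4.4) shows that at finite $\Lambda$ the part of $Z_i-Z_i^0$ coming from $\mu<-x$ is at most $C(1+\nu)\theta(\lambda-x)$. Hence every subsequential limit solves $Z_i[\xi](\xi_{iI})=I$.

Inequality (4.2), and with it (4.3), remains valid for these infinite families. Indeed, $d$ and $\sum_Jk_{IJ}$ are bounded, so one can use indices at which $|d|$ approaches its supremum. The limit is therefore unique, and the roots converge without passing to a subsequence.

It follows that $Z_i,Z_i',Z_i''$ converge locally uniformly and that $\mathcal E$ converges. For $\lambda\le B$ we have $Z_i''=O(\langle\lambda\rangle^{-2})$ uniformly in $\Lambda$, so $Y_i$ converges by (3.12) and dominated convergence. On $|\lambda+\Lambda|\le C$, (4.4) shows that $Z_i$ differs by $O(1/\Lambda)$ from the corresponding function of the sea. The two values of $X_i$ therefore differ by $o(1)$. By (3.9), $K_\Lambda$ tends to a limit $K_{\rm ren}$, and

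$$|K_{\rm ren}-\mathcal E|\le\frac{C(L+m)}{L^2}\le\frac{C'}L+\frac{\mathcal E}{2L^2}.\tag{4.8}$$

The bounds (3.8) and (4.5) persist in the limit, since at most two roots can converge to $B$. This proves (b) and the lower bounds in (a).

To obtain norm convergence, encode a configuration by the integers $F_i=\lfloor Z_i(B)\rfloor$, the particle labels $F_i+r$ and the hole labels $F_i+1-r$, where $r\ge1$. By (3.8), the corresponding rapidities satisfy

$$|\lambda-B|\ge\frac{r-1}{C(L+m)}.\tag{4.9}$$

If $K_\Lambda\le E$, then (4.6) and (3.8) bound $\mathcal E$, $m$ and $F_i$. Proposition 2 and (4.9) then bound every $r$. Such configurations thus belong to a finite set independent of $\Lambda$. Together with the convergence of each eigenvalue, this gives norm resolvent convergence and compactness.

Finally, move the label $0$ of type $i$ to a label $J>0$. The charges do not change, and (4.1) and (3.3) give

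$$P=(-1)^{i-1}\,2\pi J/L,\qquad K_{\rm ren}=T_*\ln(1+J/L)+O(1).\tag{4.10}$$

For a suitable $i$, $K_{\rm ren}+(\beta-V)P\to-\infty$ as $J\to\infty$. This proves (c). ∎

We take $|0\rangle_{\rm phys}$ to be a ground state of $\mathbf K_{\rm ren}$. After a shift by $O(1/L)$, the operator annihilates this vector and is strictly positive on the complement of its finite-dimensional ground space. By (c), the term $-\beta\mathbf P$ cannot be omitted: for $\beta\ne0$, the chemical potentials proposed in [1] do not by themselves stabilize this sea.

## 5. Thermal equilibrium and the limiting temperature

In this section constants may also depend on $T>0$.

**Proposition 5.** *The operator $e^{-\mathbf K_{\rm ren}/T}$ is of trace class if and only if $T<T_*$. For such $T$ it is the trace norm limit of $e^{-\mathbf K_\Lambda/T}$, and $\operatorname{Tr}e^{-\mathbf K_{\rm ren}/T}\le e^{CL}$.*

*Proof.* For $T\ge T_*$ the states (4.10) already give a divergent sum. Let $T<T'<T_*$. By (3.8), there is $c>0$ such that, for every $A$,

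$$\mathcal E/T\ge\mathcal E/T'+Am+c(|F_1|+|F_2|)-C_AL.$$

Fix $m$ and use the encoding preceding (4.9). By Proposition 2, the weight $e^{-|w|/T'}$ is at most $C\big(1+\frac{r-1}{C(L+m)}\big)^{-T_*/T'}$ for a particle and at most $\exp\big(-\frac{r-1}{C(L+m)}\big)$ for a hole. The sum of these bounds over $r$ is $O(L+m)$. The sum of their products over all sets of particles and holes is therefore at most $e^{C(L+m)}$, with $C$ independent of $A$.

Take $A>C$ and sum over $m,F_1,F_2$. We obtain $\sum e^{-\mathcal E/T}\le e^{C'L}$, uniformly in $\Lambda$, for every $T<T_*$. By (4.6), a bound of the same form holds for $\operatorname{Tr}e^{-\mathbf K_\Lambda/T}$. Both bounds pass to the limit by Fatou's lemma. The eigenvalues above $E$ contribute at most $e^{-E(1/T-1/T')}\operatorname{Tr}e^{-\mathbf K_\Lambda/T'}$, which gives trace norm convergence. ∎

Put $(\hat\Theta u)(\lambda)=\int_{\mathbb R}\theta'(\lambda+\mu)u(\mu)d\mu$ and consider the renormalized Yang–Yang equation

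$$u=T\ln\big(1+e^{(\hat\Theta u-w)/T}\big)-w^-.\tag{5.1}$$

**Proposition 6.** *Equation (5.1) has a nonnegative integrable solution if and only if $T<T_*$. In that case it has a smallest nonnegative solution $u$, and*

$$\lim_{L\to\infty}\frac TL\ln\operatorname{Tr}e^{-\mathbf K_{\rm ren}/T}=\frac1{\pi(1-\beta^2)}\int_{\mathbb R}u(\lambda)\,d\lambda.\tag{5.2}$$

*Proof.* A nonnegative solution satisfies $u\ge T\ln(1+e^{-|w|/T})$. By (3.3), it is not integrable if $T\ge T_*$.

Let $T<T_*$ and $R>|B|$. Replace the right-hand side of (5.1) by $\hat\Theta u$ for $\lambda<-R$ and by $0$ for $\lambda>R$. This gives a monotone contraction of the nonnegative cone of $L^1(-\infty,R)$, with constant $\theta(2R)$. Its fixed point $u_R$ has bounded variation. Iteration from zero shows that $u_R$ increases with $R$ and lies below every nonnegative solution of (5.1).

Put $w_T=w-\hat\Theta u_R$. Let $f$ equal $(1+e^{w_T/T})^{-1}$ on $[-R,R]$, one to the left of this interval, and zero to the right. For $n\in\{0,1\}$ define

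$$
Q(\lambda,n):=nw_T+w^-+u_R=\begin{cases}-(1-n)w_T,&\lambda<-R,\\-T\ln\big[f^n(1-f)^{1-n}\big],&|\lambda|\le R,\\ nw_T,&\lambda>R.\end{cases}
$$

Tonelli's theorem gives $\sum_{\rm roots}\hat\Theta u_R=\sum_i\int u_R\,(Z_i'-\ell_i)$. Also $\ell_1+\ell_2=L/[\pi(1-\beta^2)]$. Hence (3.7) and (3.10) yield, for every configuration,

$$\mathcal E=\sum_{i,I}Q(\lambda_{iI},n_{iI})-L\Pi_R+O_R(1),\qquad\Pi_R:=\frac1{\pi(1-\beta^2)}\int u_R.\tag{5.3}$$

We first bound the trace from below, with constants depending on $R$. Let $\sigma_i$ be the bounded solution of $\sigma_i=\ell_i+\hat\Theta(f\sigma_{i'})$, so that $\ell_i\le\sigma_i\le CL$. The functions $\delta_i=f\sigma_i-\mathbf 1_{\lambda\le B}\rho_i$ satisfy

$$\delta_i=f\hat\Theta\delta_{i'}+(f-\mathbf 1_{\lambda\le B})\rho_i .$$

The last term has compact support, so the Neumann series shows that $\delta_i$ is integrable. Put $\tilde Z_i=Z_i^0+\int\theta(\lambda+\mu)\delta_{i'}(\mu)d\mu$. Then $\tilde Z_i'=\sigma_i$.

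Occupy the labels independently with probabilities $f(\xi_{iI})$, where $\xi_{iI}=\tilde Z_i^{-1}(I)$. Only $O(L)$ occupation numbers are random. By (4.7) and (3.10),

$$Z_i[\xi]-\tilde Z_i=\sum_J\big(n_{i'J}-f(\xi_{i'J})\big)\theta(\lambda+\xi_{i'J})+O(1).$$

By Abel summation and Kolmogorov's maximal inequality, this is $O(L^{2/3})$ uniformly in $\lambda$, with probability tending to one. For such samples, (4.3) gives $\lambda_{iI}-\xi_{iI}=O(L^{-1/3})$ for all levels.

The function $Q(\cdot,n)$ is piecewise Lipschitz, with jumps only at $\pm R$. Replacing $\lambda_{iI}$ by $\xi_{iI}$ in (5.3) therefore costs $O(L^{2/3})$. After this replacement, $\prod e^{-Q/T}$ is exactly the probability of the sample. These samples have $\mathcal E=O(L)$, so $K_{\rm ren}-\mathcal E=o(1)$ by (4.8). Summing over them gives

$$\liminf_{L\to\infty}\frac TL\ln\operatorname{Tr}e^{-\mathbf K_{\rm ren}/T}\ge\Pi_R.\tag{5.4}$$

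By Proposition 5, $\sup_R\int u_R<\infty$. By monotone convergence, $u=\lim u_R$ is integrable and is the smallest nonnegative solution of (5.1). Moreover, $0\le\hat\Theta u_R\le C$ with $C$ independent of $R$.

We now bound the trace from above. Use the estimate of $\sum e^{-\mathcal E/T'}$ at some $T'\in(T,T_*)$, together with (4.8). For large $L$ it shows that the configurations with $\mathcal E>AL$ contribute at most one, if $A$ is large enough. For the others, (3.8) gives $Z_i'\le CL$ and $|Z_i(B)|\le CL$, and (4.8) gives $K_{\rm ren}-\mathcal E=o(1)$.

Fix $\delta>0$. By the Arzelà–Ascoli theorem, these configurations split into a bounded number of classes, within each of which the functions $Z_i/L$ differ by at most $\delta$ on $[-R,R]$. Subdivide the classes according to the first and last label of each type whose level lies in $[-R,R]$. This leaves $O_{R,\delta}(L^4)$ classes.

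In each class, replace the levels in $[-R,R]$ by those of one representative. The sum in (5.3) changes by at most $C_R\delta L$, and summation of the factors $e^{-Q/T}$ over these occupation numbers gives one. The $r$-th level outside $[-R,R]$, on either side, satisfies $|\lambda|\ge R+(r-1)/(CL)$. A particle or hole there has weight $e^{-Q/T}\le Ce^{-|w|/T}$. Summing over these occupation numbers as well, we find

$$\limsup_{L\to\infty}\frac TL\ln\operatorname{Tr}e^{-\mathbf K_{\rm ren}/T}\le\Pi_R+C_R\delta+C\int_{|\lambda|>R}e^{-|w|/T}d\lambda,$$

where $C$ is independent of $R$. Let $\delta\to0$ and then $R\to\infty$. Together with (5.4), this proves (5.2). ∎

## 6. Conclusion

The superradiance fermi-medium model has a stable physical vacuum for every coupling and every $|\beta|<1$. Its construction uses logarithmic chemical potentials and the frame moving with the light. In this frame the excitations (4.10) have an energy that grows only as $T_*\ln|P|$. This slow growth produces the limiting temperature $T_*=\alpha^2/2\pi$, which is independent of $\beta$, $B$ and $L$. Below $T_*$, equations (5.1) and (5.2) give the exact pressure with no cutoff.

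The cutoff was imposed on the Bethe labels, in keeping with the filling procedure of [1]. We have not proved that a cutoff on the Fourier modes of the fields leads to the same limit. The construction of local fields on $\Phi_{\rm phys}$ and the uniqueness of the ground state at finite $L$ are also not treated here.
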